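\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vt}{\boldsymbol{t}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\VASS}{\mathrm{VASS}}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\eff}{eff}
\newcommand{\head}[1]{\vspace{2mm}\noindent\textbf{#1}}

\begin{document}

\title{A Short Proof of the Dichotomies for Semilinear Target Sets
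in Automata with One Counter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a Presburger formula $\varphi(\vt,x)$. Given a vector $\vt$ and an
automaton with one counter and binary updates, can the automaton stop with a
counter value $x$ that satisfies $\varphi(\vt,x)$? Shakiba, Sinclair-Banks, and
Zetzsche (LICS 2025) classified this problem for integer VASS, Parikh automata,
and VASS. In each model it is in $\AC^1$ or $\NP$-complete, according to a
decidable property of $\varphi$.

We give a short proof of all three dichotomies and of their decidability. One
algorithm handles every tractable case. It merges consecutive transitions and
then discards all but a constant number of transitions between any two states.
For the first two models, the reason that constantly many suffice is a
one-paragraph application of Ramsey's theorem. The proof needs no decomposition
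of the target set into chains of intervals, no ideals of well-quasi-orders, and
no semirings.
\end{abstract}

\section{Introduction}

\noindent\textbf{Between reachability and coverability.}
For a vector addition system with states (VASS) that has one counter and binary
updates, it is $\NP$-complete to decide whether the counter can end with a
given value $t$~\cite{HKOW}. Whether it can end with a value of at least $t$
can be decided in $\mathsf{NC}^2$~\cite{ACPSW}. Shakiba, Sinclair-Banks, and
Zetzsche~\cite{SSZ} located the border between these two problems by allowing
any fixed semilinear relation $S$ between an input vector $\vt$ and the final
counter value.

They proved a dichotomy between $\AC^1$ and $\NP$-completeness for three kinds
of counter. For an integer counter, and for a counter that is never decreased,
the problem is tractable when a certain local density of $S$ is positive. For a
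VASS, it is tractable when $S$ is uniformly quasi-upward closed.

\head{The original proof.}
The only proof we know is the one in~\cite{SSZ}. For integer counters, it
splits $S$ into residue classes and analyzes the ratios between gaps and
intervals by an ideal decomposition. This exhibits each class as a finite union
of ``$\rho$-chains of intervals''. For each chain it constructs a quotient of
the semiring of Boolean Laurent polynomials, proves that the quotient has small
representations, and squares matrices over it. Cycles are removed with a
Carath\'eodory bound for integer cones~\cite{ES}. For VASS, there is a separate
algorithm, verified in a second semiring, and a reduction that uses small
primes.

\head{Our contribution.}
We reprove the three dichotomies, with the same criteria and the same
complexity bounds, and we reprove that the criteria are decidable. None of the
tools just listed is needed, and we use no lemma of~\cite{SSZ}. The standard
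results that we rely on are stated in Section~\ref{sec:prelim}.

\head{Key ingredients.}
The main idea is to select among the weights that actually occur, instead of
designing a normal form for sets of weights. Let $A$ be the target set and let
$W$ be the set of weights of some parallel transitions. The rest of a run
contributes an unknown shift $z$. So we may pass to any subset $U\subseteq W$
such that $U+z$ meets $A$ whenever $W+z$ does. We show directly that positive
density bounds the size of a minimal such $U$ (Lemma~\ref{lem:breadth}). The
algorithm needs no information about the shape of $A$ to find $U$. It tries all
small subsets and tests each with a fixed Presburger formula.

The second ingredient puts VASS under the same algorithm. Two consecutive steps
can be merged unless the first decreases the counter and the second increases
it. Among any three consecutive steps, some adjacent pair can therefore be
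merged, and logarithmically many rounds shorten a run to two steps.

Third, the link between density and hardness comes from the fact that
Presburger-definable functions grow at most linearly. If no point is isolated,
then around each point, $A$ meets every annulus whose radii have a certain
fixed ratio. Positive density then follows by the pigeonhole principle.

\head{Related work.}
Several ideas below come from~\cite{SSZ}: the reduction from subset sum at an
isolated point, the use of semilinear representations to bound ratios, copies
of the automaton scaled by powers of two, and logarithmically many rounds of
shortcutting on summaries of constant size. The closest precursor of
Lemma~\ref{lem:breadth} is their bound on representations for a single
$\rho$-chain, which also separates distances by scale.

Keeping a few partial solutions that serve every possible completion is the
method of representative sets~\cite{Monien,FLPS}. The parameter we bound is
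essentially the \emph{breadth}, in the sense of~\cite{ADHMS}, of the family of
translates of the complement of $A$. The annulus condition is a discrete form
of uniform perfectness~\cite{Pommerenke}. Dorfman et al.~\cite{DKTTZ} use safe
shortcuts of short paths for a counter that also has an upper bound. Paths
whose lengths avoid given intervals were studied in~\cite{DKQ}.

\section{Preliminaries}\label{sec:prelim}

Intervals consist of integers, and $x+k\cdot J$ denotes $\{x+kj\mid j\in J\}$.
An \emph{automaton} $\cA=\tup{Q,T,q_0,q_1}$ has finitely many states $Q$ and
transitions $T\subseteq Q\times\Z\times Q$, whose \emph{weights} are written in
binary. A path $\pi$ has length $|\pi|$, and its \emph{effect} $\eff(\pi)$ is
the sum of its weights. A \emph{cycle} is a non-empty path that ends where it
starts. A \emph{run} is a path from $q_0$ that the semantics allows:
\begin{itemize}
\item \emph{Integer semantics} (integer VASS): all paths are allowed.
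\item \emph{Natural semantics} (Parikh automata): all weights must be
non-negative. We delete the other transitions in advance, after which all paths
are allowed.
\item \emph{VASS semantics}: every prefix must have non-negative effect.
\end{itemize}
Let $\Dom$ be the domain of the counter, that is, $\Z$ for the integer
semantics and $\N$ for the other two.

Fix a semilinear set $S\subseteq\Z^p\times\Dom$ and write
$S[\vt]=\{x\mid\tup{\vt,x}\in S\}$. An \emph{instance} consists of an automaton
and a vector $\vt\in\Z^p$ in binary. A run is \emph{accepting} if it ends in
$q_1$ and its effect lies in $S[\vt]$. The problems $\Reach_\Z(S)$,
$\Reach_\N(S)$, and $\Reach_\VASS(S)$ ask whether an accepting run exists under
the respective semantics. Constants and polynomials may depend on $S$, but not
on the instance.

The class $\AC^1$ is defined by logspace-uniform circuits of polynomial size,
unbounded fan-in, and logarithmic depth. We use the following standard results.
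\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f:qe} Presburger arithmetic is decidable, and each formula is
effectively equivalent to a Boolean combination of linear inequalities and
congruences with constant moduli~\cite{Haase}. The definable subsets of $\Z^d$
are the semilinear ones, that is, the finite unions of sets
$\vb+\N\vv_1+\dots+\N\vv_r$ with \emph{base} $\vb$ and \emph{periods}
$\vv_i$~\cite{GS}.
\item\label{f:small} A satisfiable existential Presburger formula, with
constants in binary, has a solution whose bit length is polynomial in the size
of the formula~\cite{vzGS,Haase}.
\item\label{f:np} Subset sum over $\N$ is $\NP$-hard~\cite{Karp}. Deciding
whether a one-counter VASS with binary weights has a run to a given state with
a given effect is in $\NP$~\cite{HKOW}.
\item\label{f:ac} Two binary integers can be added and compared in $\AC^0$, and
logspace functions can be computed in $\AC^1$~\cite{Vollmer}.
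\item\label{f:ramsey} For all $c,s$ there is an $R$ such that, whenever the
pairs in a set of at least $R$ elements are colored with $c$ colors, some $s$
elements have all their pairs in one color~\cite{Ramsey}.
\end{enumerate}

\section{Main results}

The definitions and theorems of this section are those of~\cite{SSZ}.

\subsection{Integer semantics}
A \emph{window} is a set $x+k\cdot[-n,n]$ with $k\ge1$ and $n\ge0$. The
\emph{local density} $D(S)$ is the infimum of
\begin{equation}\label{eq:density}
\frac{|S[\vt]\cap(x+k\cdot[-n,n])|}{2n+1}
\end{equation}
over all $\tup{\vt,x}\in S$, $k\ge1$, and $n\ge0$. The empty infimum is~$1$.

\begin{theorem}\label{thm:int}
Let $S\subseteq\Z^{p+1}$ be semilinear. If $D(S)>0$, then $\Reach_\Z(S)$ is in
$\AC^1$. If $D(S)=0$, then it is $\NP$-complete. Given $S$, one can decide
which case holds.
\end{theorem}

\subsection{Natural semantics}
The \emph{local${}^+$ density} $D^+(S)$ is the same infimum, restricted to
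windows that are contained in $\N$.

\begin{theorem}\label{thm:nat}
Let $S\subseteq\Z^p\times\N$ be semilinear. If $D^+(S)>0$, then $\Reach_\N(S)$
is in $\AC^1$. If $D^+(S)=0$, then it is $\NP$-complete. Given $S$, one can
decide which case holds.
\end{theorem}

\subsection{VASS semantics}
The set $S$ is \emph{uniformly quasi-upward closed} if there are $\delta\ge1$
and $M\ge0$ such that every $S[\vt]$ can be made closed under
$x\mapsto x+\delta$ by adding at most $M$ natural numbers.

\begin{theorem}\label{thm:vass}
Let $S\subseteq\Z^p\times\N$ be semilinear. If $S$ is uniformly quasi-upward
closed, then $\Reach_\VASS(S)$ is in $\AC^1$. If not, then it is
$\NP$-complete. Given $S$, one can decide which case holds.
\end{theorem}

\section{General techniques}

This section applies to all three semantics. It shows that \emph{isolated
points} cause $\NP$-hardness, and that \emph{short runs} together with
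\emph{bounded breadth} give an $\AC^1$ algorithm.

\subsection{Cells}
\begin{lemma}\label{lem:cells}
From $S$ one can compute $B,m\ge1$ such that, for every $\vt$, the integers can
be partitioned into at most $m$ intervals, called \emph{cells}, within each of
which membership in $S[\vt]$ depends only on the residue modulo $B$. The finite
endpoints of the cells have absolute value $O(1+\|\vt\|)$.
\end{lemma}
\begin{proof}
Take a quantifier-free formula for $S$ and let $B$ be the product of its
moduli. For fixed $\vt$, each inequality changes its truth value at most once
as $x$ increases. Cut $\Z$ at these places.
\end{proof}
We keep $B$ and $m$ for the rest of the paper.

\subsection{Isolation and hardness}
Let $J_g=[-g,g]$ for the integer and natural semantics, and $J_g=[0,g]$ for the
VASS semantics.

\begin{definition}
A pair $\tup{\vt,x}$ is \emph{$\tup{k,g}$-isolated} if
\[ x+k\cdot J_g\subseteq\Dom \quad\text{and}\quad
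   S[\vt]\cap(x+k\cdot J_g)=\{x\}. \]
The set $S$ \emph{has isolated points} if there is a $k\ge1$ such that a
$\tup{k,g}$-isolated pair exists for every $g\ge0$.
\end{definition}

\begin{lemma}\label{lem:hard}
If $S$ has isolated points, then its reachability problem is $\NP$-hard.
\end{lemma}
\begin{proof}
Fix $k$ as in the definition. The triples $\tup{g,\vt,x}$ with $g\ge0$ and
$\tup{\vt,x}$ being $\tup{k,g}$-isolated form a semilinear set in which $g$ is
unbounded. This set therefore contains a ray $\vb+\N\vv$ with $\vv[1]\ge1$. The
first coordinate of $\vb+g\vv$ is at least $g$, so its other coordinates form a
$\tup{k,g}$-isolated pair. Thus such a pair is an affine function of $g$.

Given a subset sum instance $a_1,\dots,a_n,b\in\N$, compute this pair
$\tup{\vt,x}$ for $g=b+\sum_i a_i$. Build a chain of states whose $i$-th step
adds either $0$ or $ka_i$. For the integer and natural semantics, append one
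transition of weight $x-kb$. For the latter, this weight is non-negative
because $x-kg\ge0$. For the VASS semantics, append a transition of weight $-kb$
and then one of weight $x$.

The runs to the last state have the effects $x+k(s-b)$, where $s$ ranges over
the subset sums, restricted to $s\ge b$ in the VASS case. Since $s-b\in J_g$,
such a run is accepting exactly if $s=b$.
\end{proof}

\subsection{Accelerating cycles}
For $L\ge1$, we extend $\cA$ to an automaton $\cA[L]$ with the same initial and
final states. For each $q\in Q$ and $j\in[0,L-1]$, take a fresh copy of $\cA$,
multiply its weights by $2^j$, and identify its state $q$ with the original
$q$. A cycle $\gamma$ of $\cA$ at $q$ can be followed in this copy. We call
this an \emph{excursion}; its effect is $2^j\eff(\gamma)$.

\begin{lemma}\label{lem:sound}
If $\cA[L]$ has an accepting run, then so does $\cA$.
\end{lemma}
\begin{proof}
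The run consists of original transitions and excursions. Replace each excursion
by $2^j$ repetitions of its cycle $\gamma$. This preserves the effect. For the
VASS semantics, let $\mu\le0$ be the least effect of a prefix of $\gamma$. The
counter is at least $-2^j\mu$ when the excursion begins. Every prefix of
$\gamma^{2^j}$ consists of at most $2^j$ prefixes of $\gamma$, so its effect is
at least $2^j\mu$. Hence the counter stays non-negative.
\end{proof}

For $0\le\lambda<2^L$, let $\gamma^{(\lambda)}$ be the path that makes one
excursion along $\gamma$ for each non-zero binary digit of $\lambda$. It has
effect $\lambda\eff(\gamma)$ and length at most $L|\gamma|$.

\begin{definition}
The set $S$ \emph{has short runs} if, for some polynomial $N$ in the size of
the instance, $\cA[N]$ has an accepting run of length at most $N$ whenever
$\cA$ has an accepting run.
\end{definition}
Since $\cA[L]$ is contained in $\cA[N]$ for $L\le N$, it suffices to bound $L$
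and the length of the run by separate polynomials.

\subsection{Merging and pruning}
\begin{definition}\label{def:rep}
Fix $\vt$ and a finite set $W\subseteq\Z$. A subset $U\subseteq W$
\emph{represents} $W$ if for all $w\in W$ and $z\in\Z$ with $w+z\in S[\vt]$,
there is a $u\in U$ with $u+z\in S[\vt]$. For the natural semantics, we
consider only $W\subseteq\N$ and $z\in\N$. For the VASS semantics, we also
require $u\ge w$.

The set $S$ has \emph{bounded breadth} if there is an $h\ge1$ such that, for
every $\vt$, every $W$ is represented by at most $h$ of its elements.
\end{definition}

\begin{example}
For $S[t]=[t,\infty)$, the maximum of $W$ represents $W$. For $S[t]=\{t\}$
under the integer semantics, no element can be dropped. For $S[t]=[t,2t]$ under
the natural semantics, it suffices to keep the least and greatest elements of
$W\cap[0,t]$ and of $W\cap[t+1,2t]$.
\end{example}

\begin{proposition}\label{prop:alg}
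If $S$ has short runs and bounded breadth, then its reachability problem is in
$\AC^1$.
\end{proposition}
\begin{proof}
Construct $\cA[N]$ in logspace and perform $2\lceil\log_2N\rceil$ rounds of the
following two operations.
\begin{itemize}
\item \emph{Merge.} For all transitions $\tup{q,a,r}$ and $\tup{r,b,s}$ with
$a\ge0$ or $b\le0$, add the transition $\tup{q,a+b,s}$.
\item \emph{Prune.} For all states $q,s$, keep at most $h$ transitions from $q$
to $s$, whose weights represent the weights of all transitions from $q$ to $s$.
\end{itemize}
Answer ``yes'' if the resulting automaton has an accepting run of length at
most $2$.

\emph{Soundness.} A merged transition in a run can be expanded into its two
parts. By the sign condition, the intermediate counter value is at least one of
the two values next to it, so the result is a run. Pruning only deletes
transitions. By Lemma~\ref{lem:sound}, a ``yes'' is therefore correct.

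\emph{Completeness.} Consider an accepting run of length $\ell$ at the start of
a round. Three consecutive weights $a,b,c$ cannot satisfy both $a<0<b$ and
$b<0<c$, so two adjacent ones can be merged. After merging, there is thus an
accepting run of length at most $\ell-\lfloor\ell/3\rfloor\le(2\ell+2)/3$.

Suppose that a step of this run has weight $w$ and is pruned. Let $z$ be the
sum of the weights of the other steps. Definition~\ref{def:rep} supplies a
surviving parallel transition, of weight $u$, with $u+z\in S[\vt]$. For the
VASS semantics we have $u\ge w$, so no counter value decreases. Exchanging the
step therefore gives an accepting run of the same length with one pruned step
fewer. We repeat this until none is left.

Each round thus multiplies the bound on $\ell-2$ by $2/3$. For a positive
instance we start with $\ell\le N$, and so we end with $\ell\le2$.

\emph{Complexity.} The largest absolute value of a weight at most doubles in a
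round, so weights have polynomially many bits. Pruning keeps the lists of
transitions polynomially long. It remains to implement one round, and the final
test, in $\AC^0$.

The condition that Definition~\ref{def:rep} imposes on one element $w$ and on
$U=\{u_1,\dots,u_h\}$ is a fixed Presburger formula
$\theta(\vt,w,u_1,\dots,u_h)$. Take $\theta$ and the formula for $S$ in
quantifier-free form. Their inequalities have constant coefficients and can be
evaluated in $\AC^0$ by~\ref{f:ac}. For their congruences, we store with each
weight and each entry of $\vt$ its residue modulo the product of all moduli
involved. These residues have constant size. They are computed once in logspace
and then updated at each addition.

Merging consists of parallel additions and sign tests. To prune a non-empty
list, try all $h$-tuples of its entries in parallel, allowing repetitions. For
each tuple, take the conjunction of $\theta$ over all entries $w$, and select
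the first tuple that passes. One exists by bounded breadth. As $h$ is constant,
this takes polynomial size and constant depth. So does testing all paths of
length at most $2$.
\end{proof}

\section{Integer semantics}\label{sec:int}

We write this section so that it covers the natural semantics as well. Thus
$\Dom$ is $\Z$ or $\N$, and $\varepsilon$ denotes the infimum
of~\eqref{eq:density} over the windows contained in $\Dom$. This is $D(S)$ or
$D^+(S)$, respectively.

\subsection{Positive density gives bounded breadth}
\begin{lemma}\label{lem:breadth}
If $\varepsilon>0$, then $S$ has bounded breadth.
\end{lemma}
\begin{proof}
Let $A=S[\vt]$, and let $U$ be an inclusion-minimal subset representing a
finite set $W\subseteq\Dom$. By minimality, each $u\in U$ has a shift
$z\in\Dom$ with
\begin{equation}\label{eq:private}
(U+z)\cap A=\{u+z\}.
\end{equation}
Color each pair $\{u,u'\}\subseteq U$ by the number of cells that have at most
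$|u-u'|$ elements. This uses at most $m+1$ colors. Put
$K=\lceil m/\varepsilon\rceil$, and take $R$ from~\ref{f:ramsey} for $m+1$
colors and $2K+1$ elements. We claim that $|U|<BR$.

Otherwise, $U$ contains $u_{-K}<\dots<u_K$ that are congruent modulo $B$ and
whose pairs all have the same color. Let $Bd$ be the least distance between two
of them, and let $\Delta=u_K-u_{-K}$ be the greatest. Since these distances
give the same color, each cell is either \emph{short}, with at most $Bd$
elements, or \emph{long}, with more than $\Delta$ elements.

Choose $z$ as in~\eqref{eq:private} for $u_0$, and put $x=u_0+z\in A$. The
window $X=x+B\cdot[-Kd,Kd]$ lies in the interval
\[ I=[u_{-K}+z,\;u_K+z]\subseteq\Dom. \]
Both endpoints of $I$ are congruent to $x$ modulo $B$, and neither is in $A$. A
long cell that meets $I$ contains one of these endpoints, and so it contains no
point of $A\cap X$. A short cell contains at most $d$ points of $X$. Hence
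\[ \varepsilon\le\frac{|A\cap X|}{2Kd+1}\le\frac{md}{2Kd+1}
   <\frac{m}{2K}<\varepsilon, \]
a contradiction.
\end{proof}

\subsection{Zero density gives isolated points}
For $\ell\ge1$ and $g\ge0$, let $\Phi(\ell,g)$ be the following Presburger
formula:
\begin{quote}
For every $\tup{\vt,x}\in S$ with $x-Bg\in\Dom$, there is an $i$ with
$\ell\le|i|\le g$ and $x+Bi\in S[\vt]$.
\end{quote}
If $\Phi(\ell,g)$ holds, then it also holds for every larger $g$.

\begin{proposition}\label{prop:density}
The following are equivalent.
\begin{enumerate}[(1)]
\item $\varepsilon>0$.
\item $S$ does not have isolated points.
\item For every $\ell\ge1$, there is a $g\ge0$ with $\Phi(\ell,g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2). A $\tup{k,g}$-isolated pair shows that
$\varepsilon\le1/(2g+1)$.

(2)$\Rightarrow$(3). Suppose that (3) fails for $\ell$. For every $g$, a
counterexample to $\Phi(\ell,\ell g)$ is a $\tup{B\ell,g}$-isolated pair.

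(3)$\Rightarrow$(1). Let $f(\ell)$ be the least $g$ with $\Phi(\ell,g)$. The
graph of $f$ is semilinear. In a representation of it, all bases and all
non-zero periods have positive first coordinate, because $f$ is a function on
the positive integers. Bounding the slopes of these finitely many vectors, we
find an integer $C\ge2$ with $f(\ell)<C\ell$ for all $\ell\ge1$. So
$\Phi(\ell,C\ell-1)$ always holds.

Take $\tup{\vt,x}\in S$ and a window $X=x+k\cdot[-n,n]\subseteq\Dom$, and put
$s=\lfloor n/(BC^m)\rfloor$. We show that $|S[\vt]\cap X|\ge s+1$. Since
$2n+1<2BC^m(s+1)$, this gives $\varepsilon\ge1/(2BC^m)$.

For $s=0$, the point $x$ suffices. For $s\ge1$, put $\ell_j=ksC^j$, so that
$B\ell_m\le kn$. For each $j\in[0,m-1]$, the formula
$\Phi(\ell_j,\ell_{j+1}-1)$ applies to $x$. It says that $S[\vt]$ meets one of
the two blocks
\[ x\pm B\cdot[\ell_j,\ell_{j+1}-1]. \]
Choose one such block for each $j$. These $m$ blocks span disjoint intervals,
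and there are at most $m-1$ cuts between cells. So some chosen block lies
within one cell, and is then contained in $S[\vt]$. It consists of the points
$x+Bi$ for at least $ks$ consecutive values of $i$. At least $s$ of these
values are multiples of $k$, and they give points of $X\setminus\{x\}$.
\end{proof}

\subsection{Short runs}
\begin{lemma}\label{lem:short}
Under the integer and natural semantics, every semilinear $S$ has short runs.
\end{lemma}
\begin{proof}
Cut an accepting run $\pi$ at its first visit to each state, and erase cycles
from each piece until the piece is a simple path. We obtain a path $\pi_0$ from
$q_0$ to $q_1$, of length at most $|Q|^2$, that visits every state of $\pi$.

The erased transitions form a multiset that enters each state as often as it
leaves it. While this multiset is non-empty, choose a simple cycle in it and
remove that cycle as many times as possible. Each choice exhausts a transition.
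So the multiset is a sum of multiples of simple cycles
$\gamma_1,\dots,\gamma_r$ with $r\le|T|$, and
\[ \eff(\pi_0)+\sum_{i=1}^r\lambda_i\eff(\gamma_i)\in S[\vt] \]
has a solution $\lambda_1,\dots,\lambda_r\in\N$. This condition is an
existential Presburger formula of polynomial size. By~\ref{f:small}, it has a
solution with all $\lambda_i<2^L$, for a polynomial $L$. Insert each
$\gamma_i^{(\lambda_i)}$ into $\pi_0$ at a visit to the first state of
$\gamma_i$. The result is an accepting run of $\cA[L]$ of length at most
$|Q|^2+L|T||Q|$.
\end{proof}

\subsection{Dichotomy and decidability}
\begin{proof}[Proof of Theorem~\ref{thm:int}]
By Lemmas~\ref{lem:sound} and~\ref{lem:short}, the problem is always in $\NP$:
guess an accepting run of $\cA[N]$ of length at most $N$. If $\varepsilon>0$,
then it is in $\AC^1$ by Lemmas~\ref{lem:breadth} and~\ref{lem:short} and
Proposition~\ref{prop:alg}. If $\varepsilon=0$, then it is $\NP$-hard by
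Proposition~\ref{prop:density} and Lemma~\ref{lem:hard}. Finally, condition (3)
of Proposition~\ref{prop:density} is a Presburger sentence that can be computed
from $S$, so its truth is decidable.
\end{proof}

\section{Natural semantics}

\begin{proof}[Proof of Theorem~\ref{thm:nat}]
Every statement of Section~\ref{sec:int} was proved for $\Dom=\N$ too, where
$\varepsilon=D^+(S)$. Scaling and merging keep weights non-negative, and so
does the reduction in Lemma~\ref{lem:hard}. Hence the proof of
Theorem~\ref{thm:int} applies unchanged.
\end{proof}

\section{VASS semantics}

If $S$ is uniformly quasi-upward closed with constants $\delta$ and $M$, then
the definition gives
\begin{equation}\label{eq:up}
|(x+\delta\N)\setminus S[\vt]|\le M\quad\text{for all }x\in S[\vt].
\end{equation}

\subsection{The $\AC^1$ upper bound}
\begin{lemma}\label{lem:vass}
If $S$ is uniformly quasi-upward closed, then it has bounded breadth and short
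runs.
\end{lemma}
\begin{proof}
\emph{Bounded breadth.} From each residue class of $W$ modulo $\delta$, keep
the $M+1$ largest elements, or all of them if there are fewer. Suppose that $w$
is discarded and $w+z\in S[\vt]$. Then $M+1$ kept elements $u>w$ satisfy
$u+z\in w+z+\delta\N$. By~\eqref{eq:up}, one of them has $u+z\in S[\vt]$.

\emph{Short runs.} Let $\pi$ be a shortest accepting run, let $x$ be its
effect, and put $n=\delta|Q|$. Call a cycle a \emph{$\delta$-cycle} if its
effect is divisible by $\delta$. By the pigeonhole principle, any $n$
consecutive steps contain a $\delta$-cycle.

If $|\pi|\le(M+1)n$, we are done. Otherwise, the first $(M+1)n$ steps contain
$M+1$ non-overlapping $\delta$-cycles. None has effect zero, since it could be
deleted. Nor can all have negative effect. If they did, deleting the first $i$
of them, for $i\in[1,M+1]$, would give $M+1$ shorter runs with distinct effects
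in $x+\delta\N$. By~\eqref{eq:up}, one of these runs would be accepting.

So one of the $\delta$-cycles has positive effect. Choose a position on it
where the counter is lowest, and let $\gamma$ be the rotation of the cycle that
starts there. Every prefix of $\gamma$ has non-negative effect. Let $\alpha$ be
the part of $\pi$ before this position. Obtain $\beta$ from the rest of $\pi$
by erasing $\delta$-cycles until $|\beta|<n$, and let $c$ be the sum of the
absolute values of the weights on $\beta$. As
$\eff(\alpha\beta)\equiv x\pmod\delta$, it follows from~\eqref{eq:up} that
\[ \lambda\eff(\gamma)\ge c\quad\text{and}\quad
   \eff(\alpha\beta)+\lambda\eff(\gamma)\in S[\vt] \]
hold for all large $\lambda$. By~\ref{f:small}, they hold for some
$\lambda\in[0,2^L-1]$, where $L$ is polynomial.

Along $\alpha\gamma^{(\lambda)}\beta$, the counter stays non-negative during
$\alpha$ and during the excursions. It is at least $c$ when $\beta$ begins.
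This path is therefore an accepting run of $\cA[L]$, of length at most
$(M+L+2)n$.
\end{proof}

\subsection{$\NP$-completeness and decidability}
\begin{proposition}\label{prop:vass}
The following are equivalent.
\begin{enumerate}[(1)]
\item $S$ is uniformly quasi-upward closed.
\item $S$ does not have isolated points.
\item There is a $g\ge1$ such that for every $\tup{\vt,x}\in S$, some
$i\in[1,g]$ satisfies $x+Bi\in S[\vt]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2). Let $k\ge1$ and $x\in S[\vt]$. By~\eqref{eq:up}, the set
$S[\vt]$ contains $x+k\delta i$ for some $i\in[1,M+1]$. So no pair is
$\tup{k,\delta(M+1)}$-isolated.

(2)$\Rightarrow$(3). Condition (3) says that for some $g$, no pair is
$\tup{B,g}$-isolated.

(3)$\Rightarrow$(1). Let $A=S[\vt]$ and $F=(A+B\N)\setminus A$. Then $A\cup F$
is closed under adding $B$. For $y\in F$, let $x$ be the largest element of $A$
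that is below $y$ and congruent to $y$ modulo $B$. By (3), we have $y-x<Bg$.
Since $x\in A$ and $y\notin A$, they lie in different cells. Thus $y$ is among
the first $Bg$ elements of its cell, and $|F|\le mBg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vass}]
If $S$ is uniformly quasi-upward closed, then the problem is in $\AC^1$ by
Lemma~\ref{lem:vass} and Proposition~\ref{prop:alg}. If not, then it is
$\NP$-hard by Proposition~\ref{prop:vass} and Lemma~\ref{lem:hard}. Condition
(3) of Proposition~\ref{prop:vass} is a Presburger sentence computable from
$S$, which gives decidability.

For membership in $\NP$, use Lemma~\ref{lem:cells} to compute a number $H\ge0$
of polynomial bit length such that $[H,\infty)$ lies in one cell. Then $S[\vt]$
is the union of $S[\vt]\cap[0,H-1]$ and the sets $x+B\N$ with
$x\in S[\vt]\cap[H,H+B-1]$. Guess $x\in S[\vt]$ with $x<H+B$. If $x<H$, ask for
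a run to $q_1$ with effect $x$. Otherwise, add a state $q_2$ with transitions
$\tup{q_1,0,q_2}$ and $\tup{q_2,-B,q_2}$, and ask for a run to $q_2$ with
effect $x$. Both questions are in $\NP$ by~\ref{f:np}.
\end{proof}

\section{Conclusion}
In all three models, the target set either has isolated points or has bounded
breadth. The first alternative encodes subset sum, and the second allows one
merge-and-prune algorithm. We have not tried to optimize the constant $h$,
which comes from Ramsey's theorem and enters the exponent of the circuit size.

Dichotomies for several counters were left open in~\cite{SSZ}. For the integer
and natural semantics, Definition~\ref{def:rep} makes sense in any dimension.
It would be interesting to know how much of the tractable side it captures
there.

\end{document}
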